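\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Four-body integral equations near a Feshbach resonance:\\ atom-molecule interaction and analytical tetramer spectrum at large mass ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mora, Castin and Pricoupenko reduced the four-boson and $3+1$ problems of a two-channel model to a single integral equation. We show that a closed equation survives the inclusion of an arbitrary direct interaction between atoms and closed-channel molecules, a question that they left open. We then obtain analytically the asymptotic bound spectrum of their $3+1$ equation on a narrow Feshbach resonance, for a large heavy-to-light mass ratio $\alpha$. The tetramers lying below the ground trimer follow a geometric law, up to bounded factors. The exponents are exactly $s_\ell=[c-(\ell+1/2)^2]^{1/2}$, with $c=224/9$ for three fermions and $c=20/3$ for three bosons. We determine the number of tetramers in each sector of angular momentum and parity, with an error that is bounded uniformly in the mass ratio and in the energy. The total number is proportional to $\ln\alpha$, with coefficients $\simeq 40.63$ for fermions and $\simeq 1.92$ for bosons. The derivation is rigorous and uses neither the Born-Oppenheimer approximation nor numerical input.
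\end{abstract}

\maketitle

\section{Introduction}

Cold atoms near a Feshbach resonance realize few-body systems whose spectrum depends on very few parameters \cite{review}. On a narrow resonance, these are the masses, the scattering length $a$ and the Feshbach length $R_*$, which greatly exceeds the interaction range $b$ \cite{Petrov}.

For three atoms, much of the spectrum is known analytically. The weakly bound trimers follow Efimov's geometric law \cite{Efimov}, with an energy scale fixed by $R_*$ \cite{Petrov,Gogolin}. For two fermions of mass $m$ and an extra atom of mass $M$, Castin and Tignone showed that the deepest trimers become hydrogen-like at large $\alpha=m/M$ \cite{Tignone}. The reason is that the exchange of the light atom produces a $1/r$ interaction at short distance, see also \cite{Levinsen}.

Far less is known for four atoms. Mora, Castin and Pricoupenko derived closed integral equations for four bosons and for $3+1$ fermions in a two-channel model \cite{MCP}. They did not solve them. They asked whether closure survives a direct atom-molecule interaction, and they pointed to the mass ratios $\alpha>13.607$, where the Bethe-Peierls model is ill-defined, as a field of application. Equations for more particles have since been written \cite{Pricoupenko,Bazak}. The known solutions of the $3+1$ problem are numerical. For fermions they include a four-body Efimov effect for $13.384<\alpha<13.607$ \cite{CMP} and a universal tetramer at $a>0$ \cite{Blume,Bazak}. For heavy bosons, one or two tetramers are found to be attached to a trimer, with no true four-body Efimov effect \cite{Wang,Yan,Schmickler}, in agreement with the argument of Amado and Greenwood \cite{Amado}. Series of tetramers were computed for two heavy and two light bosons, where each light atom mediates the usual Efimov attraction \cite{Naidon}. Rigorous work has mostly concerned the stability of the Bethe-Peierls model \cite{Moser,Goto}. We know of no analytical determination of a $3+1$ tetramer spectrum.

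In this paper we first answer the closure question, in section \ref{sec:bosons}. This only takes an elementary rearrangement. The rest of the paper is devoted to the $3+1$ equation on a narrow resonance, which we set up in section \ref{sec:31}. In section \ref{sec:red} we reduce it, for large $\alpha$, to the motion of one atom in an attractive inverse square potential created by the ground trimer, and we calculate the strength of this potential exactly. Rotational invariance then gives the tetramer spectrum in section \ref{sec:rot}, where the result is stated in Eqs.~(\ref{eq:main}) and (\ref{eq:geom}). These tetramers lie below all dissociation thresholds, and their number grows without bound with $\alpha$. Section \ref{sec:conc} contains the conclusion.

Our strategy, which is to compare a Birman-Schwinger operator with a scale invariant one, is the one used by Yafaev and Sobolev for the three-body Efimov effect \cite{Yafaev,Sobolev}. Geometric series are also known near excited hydrogen thresholds, where they result from the degeneracy of opposite parity levels \cite{Gailitis}. The mechanism found here is different, and acts at the lowest threshold.

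\section{The four-boson problem}
\label{sec:bosons}

\subsection{Model Hamiltonian and coupled equations}

We follow the notations of \cite{MCP}, with $E_\kk=\hbar^2k^2/(2m)$, the cut-off function $\chi(\kk)=e^{-k^2b^2/2}$, and $\int_\kk=\int d^3k/(2\pi)^3$. Atoms and closed-channel molecules are annihilated by $a_\kk$ and $b_\kk$. With $\pi_\KK=\int_\kk\chi(\kk)a_{\KK/2+\kk}a_{\KK/2-\kk}$, the Hamiltonian is
\be
H=\int_\kk\left[E_\kk a_\kk^\dagger a_\kk+(E_{\rm mol}+\tfrac12E_\kk)b_\kk^\dagger b_\kk\right]
+\int_\KK\left[\frac{g_0}{2}\pi_\KK^\dagger\pi_\KK+\Lambda(b_\KK^\dagger\pi_\KK+\pi_\KK^\dagger b_\KK)\right]+H'.
\ee
The new term $H'$ is any bounded self-adjoint interaction that conserves the momentum, the atom number and the molecule number, and that vanishes in the absence of molecules. It need not be separable. A four-body state of zero momentum reads
\be
|\Psi\rangle=\left[\int_{\kk_1\ldots\kk_4}\!\!(2\pi)^3\delta(\textstyle\sum_n\kk_n)\,A\,a_{\kk_1}^\dagger a_{\kk_2}^\dagger a_{\kk_3}^\dagger a_{\kk_4}^\dagger
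+\displaystyle\int_{\kk_1\kk_2}\!\!B\,b^\dagger_{-\kk_1-\kk_2}a_{\kk_1}^\dagger a_{\kk_2}^\dagger
+\int_\KK C\,b_\KK^\dagger b_{-\KK}^\dagger\right]|0\rangle,
\ee
with symmetric amplitudes $A$, $B$ and an even amplitude $C$. We call $W$ the action of $H'$ on $B$. For an atom-molecule potential with Fourier transform $\tilde V$, for instance,
\be
(WB)(\kk_1,\kk_2)=\int_{\kk}[\tilde V(\kk_1-\kk)B(\kk,\kk_2)+\tilde V(\kk_2-\kk)B(\kk_1,\kk)].
\ee
We call $h_{\rm mol}$ the two-molecule Hamiltonian, that is $2E_{\rm mol}+E_\KK$ plus the action of $H'$ on $C$. The energy $E$ is taken negative and outside the spectrum of $h_{\rm mol}$.

Let $\chi_{ij}=\chi(\frac{\kk_i-\kk_j}{2})$. As in \cite{MCP}, we introduce
\be
\tilde B(\kk_1,\kk_2)=\int_{\kk_3\kk_4}(2\pi)^3\delta({\textstyle\sum_n}\kk_n)\chi_{34}A,\qquad
\beta(\KK)=\int_\kk\chi(\kk)B(\tfrac{\KK}{2}+\kk,\tfrac{\KK}{2}-\kk),\qquad
\Lambda D=\Lambda B+6g_0\tilde B.
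\label{eq:defs}
\ee
Schr\"odinger's equation in the four-atom sector is not affected by $H'$. According to \cite{MCP}, it is equivalent to
\be
A=\frac{\Lambda}{4!}\sum_{\sigma\in S_4}\frac{\chi_{\sigma(1)\sigma(2)}D(\kk_{\sigma(3)},\kk_{\sigma(4)})}{E-\sum_nE_{\kk_n}}.
\label{eq:A}
\ee
Contraction with $\chi_{34}$ gives $6\tilde B=\Lambda\cG D$, where the bounded operator $\cG$ is
\be
(\cG D)(\kk_1,\kk_2)=\int_{\kk_3\kk_4}\frac{(2\pi)^3\delta(\sum_n\kk_n)}{E-\sum_nE_{\kk_n}}\chi_{34}
\left[\chi_{34}D(\kk_1,\kk_2)+\chi_{12}D(\kk_3,\kk_4)+2\chi_{31}D(\kk_2,\kk_4)+2\chi_{32}D(\kk_1,\kk_4)\right].
\ee
In the other two sectors, the equations of \cite{MCP} acquire the terms due to $H'$ and become
\begin{align}
0&=(E_{\rm mol}-E_{\rm rel}+W)B+\chi_{12}\,[g_0\beta+2\Lambda C](\kk_1+\kk_2)+12\Lambda\tilde B,\label{eq:B}\\
0&=(h_{\rm mol}-E)C+\Lambda[\beta(\KK)+\beta(-\KK)],\label{eq:C}
\end{align}
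with $E_{\rm rel}=E-E_{\kk_1}-E_{\kk_2}-\frac12E_{\kk_1+\kk_2}$.

\subsection{A single integral equation}

Eq.~(\ref{eq:C}) is a two-body problem, which gives $C$ in terms of $B$. Eq.~(\ref{eq:B}) then reads $\mathcal{L}B+12\Lambda\tilde B=0$, with
\be
\mathcal{L}B=(E_{\rm mol}-E_{\rm rel}+W)B+\chi_{12}\left\{g_0\beta(\KK)+2\Lambda^2(E-h_{\rm mol})^{-1}[\beta(\KK)+\beta(-\KK)]\right\}_{\KK=\kk_1+\kk_2}.
\ee
In \cite{MCP}, $B$ is expressed in terms of $D$ by solving this relation. For $W\neq0$, that would amount to solving a three-body problem. One can avoid it, because the four-atom sector and Eq.~(\ref{eq:defs}) already give $B=(1-g_0\cG)D$. Therefore
\be
\boxed{\ \mathcal{L}\,(1-g_0\cG)D+2\Lambda^2\,\cG D=0.\ }
\label{eq:closed}
\ee
Conversely, let $D$ be a symmetric solution of Eq.~(\ref{eq:closed}). Define $A$ by Eq.~(\ref{eq:A}), set $B=(1-g_0\cG)D$, and define $C$ by Eq.~(\ref{eq:C}). The contraction of $A$ is $\tilde B=\Lambda\cG D/6$. The last relation in Eq.~(\ref{eq:defs}) is thus satisfied, and Eq.~(\ref{eq:closed}) is Eq.~(\ref{eq:B}). Schr\"odinger's equation then holds in all three sectors. Since $D$ is recovered from $A$ and $B$, the correspondence is one-to-one: Eq.~(\ref{eq:closed}) has no spurious solution.

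\section{The 3+1 problem}
\label{sec:31}

\subsection{Integral equation and narrow resonance limit}

We now take three identical atoms of mass $m$, either fermions ($\zeta=-1$) or bosons ($\zeta=1$), which interact with an extra atom of mass $M$ but not among themselves. We set $\mu=mM/(m+M)$. The relative energy becomes $E_{\rm rel}=E-E_{\kk_1}-E_{\kk_2}-\frac{\alpha}{1+\alpha}E_{\kk_1+\kk_2}$. The coupled equations of \cite{MCP}, supplemented with the atom-molecule interaction, are
\be
\Lambda D=\Lambda B+3g_0\tilde B,\qquad 3\tilde B=\Lambda\cG D,\qquad (E_{\rm mol}-E_{\rm rel}+W)B+3\Lambda\tilde B=0.
\ee
Here $D(\kk_2,\kk_1)=\zeta D(\kk_1,\kk_2)$ and, with $\chi_{3j}=\chi(\frac{\kk_j-\alpha\kk_3}{1+\alpha})$,
\be
(\cG D)(\kk_1,\kk_2)=\int_{\kk_3\kk_4}\frac{(2\pi)^3\delta(\sum_n\kk_n)\,\chi_{34}}{E-\alpha E_{\kk_3}-\sum_{n\neq3}E_{\kk_n}}
\left[\chi_{34}D(\kk_1,\kk_2)+\zeta\chi_{31}D(\kk_4,\kk_2)+\zeta\chi_{32}D(\kk_1,\kk_4)\right].
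\ee
Ref.~\cite{MCP} treats fermions. For bosons one symmetrizes instead of antisymmetrizing, which only changes $\zeta$. The argument of section \ref{sec:bosons} gives the closed equation
\be
\boxed{\ (E_{\rm mol}-E_{\rm rel}+W)(1-g_0\cG)D+\Lambda^2\cG D=0.\ }
\ee

From now on we consider the usual model of a narrow resonance: $W=0$, and both $b$ and the background scattering length are sent to zero at fixed $a$ and $R_*$. The two-body scattering amplitude is then $f_k=-(1/a+ik+R_*k^2)^{-1}$. The $3+1$ equation of \cite{MCP} becomes
\be
\left(R_*q_{\rm rel}^2+q_{\rm rel}-\frac1a\right)D(\kk_1,\kk_2)
=\zeta\int\frac{d^3k_4}{2\pi^2}\frac{D(\kk_1,\kk_4)+D(\kk_4,\kk_2)}{q^2+k_1^2+k_2^2+k_4^2+\frac{2\alpha}{1+\alpha}(\kk_1\cdot\kk_2+\kk_1\cdot\kk_4+\kk_2\cdot\kk_4)},
\label{eq:zr}
\ee
where $E=-\hbar^2q^2/(2\mu)$ and $E_{\rm rel}=-\hbar^2q_{\rm rel}^2/(2\mu)$. This is the equation that we shall analyze. We rescale it with
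\be
\eps=\frac{1}{1+\alpha},\qquad \kk=\frac{\pp}{\eps R_*},\qquad E=-\frac{\hbar^2\lambda}{2\mu\eps R_*^2},\qquad \delta=\frac{\eps R_*}{a}.
\label{eq:scale}
\ee
It takes the form $\cM(\lambda)D=0$, with
\begin{gather}
\cM(\lambda)=\lambda-\delta+T+\sqrt{\eps(\lambda+T)}-\zeta(K_1+K_2),\qquad T=p_1^2+p_2^2+(1-\eps)(\pp_1+\pp_2)^2,\label{eq:M}\\
(K_2D)(\pp_1,\pp_2)=\int\frac{d^3p_3}{2\pi^2}\frac{D(\pp_1,\pp_3)}{\cD},\qquad
\cD=(1-\eps)\Sigma^2+\eps(\lambda+p_1^2+p_2^2+p_3^2).
\end{gather}
Here $\Sigma=|\pp_1+\pp_2+\pp_3|$, and $K_1=SK_2S$, where $S$ exchanges $\pp_1$ and $\pp_2$. We take $\eps\le1/2$ and we include the limiting value $\eps=0$. Norms refer to the Lebesgue measure, and $\rr_j$ is the position conjugate to $\pp_j$.

\subsection{Counting the bound states}

Let $T_0$ be the value of $T$ at $\eps=0$. At $\eps=0$ one has $K_2=X_2/r_2$, where $X_2$ is the substitution $(\pp_1,\pp_2)\to(\pp_1,-\pp_1-\pp_2)$. This unitary operator commutes with $T_0$ and with $r_2$. It exchanges the molecule and the second atom. For $\eps>0$ the kernel of $K_j$ is at most twice its value at $\eps=0$, so Hardy's inequality gives $\|K_jD\|\le4\|p_jD\|$. Hence $\cM(\lambda)$ is self-adjoint on the domain of $T$, and it is positive when $\lambda-\delta$ exceeds an absolute constant.

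Completing the square gives
\be
\cD=[\pp_3+(1-\eps)(\pp_1+\pp_2)]^2+\eps(\lambda+T).
\label{eq:square}
\ee
The derivative of $\sqrt{\eps(\lambda+T)}$ with respect to $\lambda$ is therefore $\eps\int d^3p_3/(2\pi^2\cD^2)$. For $SD=\zeta D$ we obtain
\be
\frac{d}{d\lambda}\langle D|\cM(\lambda)|D\rangle=\|D\|^2+\frac{\eps}{6\pi^2}\int d^3p_1d^3p_2d^3p_3\,
\frac{|D(\pp_1,\pp_2)+D(\pp_2,\pp_3)+D(\pp_3,\pp_1)|^2}{\cD^2}.
\label{eq:mono}
\ee
The last term is the weight of the open channel. It lies between $0$ and $\frac32\sqrt{\eps/\lambda}\,\|D\|^2$. The min-max values of $\cM(\lambda)$ are thus continuous and increase with a slope at least one.

Suppose that the negative spectral subspace of $\cM(\lambda)$ has a finite dimension $n_-[\cM(\lambda)]$. For $\lambda'>\lambda$, the essential spectrum of $\cM(\lambda')$ is then strictly positive, and each negative eigenvalue crosses zero exactly once. It follows that $n_-[\cM(\lambda)]$ is the number of bound states with $\lambda'>\lambda$, counted with multiplicity.

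\subsection{The ground trimer at large mass ratio}

The corresponding three-body operator is
\be
[\mathsf{m}(\lambda)u](\pp)=\left[\lambda-\delta+t+\sqrt{\eps(\lambda+t)}\right]u(\pp)-\zeta\int\frac{d^3p'}{2\pi^2}\frac{u(\pp')}{(1-\eps)(\pp+\pp')^2+\eps(\lambda+p^2+p'^2)},
\ee
with $t=(2-\eps)p^2$. At $\eps=0$ it equals $\lambda-\delta+2p^2-1/r$ on functions of parity $\zeta$, while the Coulomb term is repulsive on functions of parity $-\zeta$. This is the hydrogen-like limit of \cite{Tignone}. The ground level of the Coulomb problem has an energy $-e_0$, an angular momentum $l_t$ and normalized wavefunctions $u^0_\nu$, $|\nu|\le l_t$, given by
\be
\begin{array}{llll}
\mbox{fermions:}\quad & e_0=1/32,\quad & l_t=1,\quad & u^0_\nu(\pp)\propto p\,Y_1^\nu(\hat{\pp})\,(e_0+2p^2)^{-3},\\
\mbox{bosons:} & e_0=1/8, & l_t=0, & u^0(\pp)\propto(e_0+2p^2)^{-2}.
\end{array}
\label{eq:hydro}
\ee

We let $\delta$ vary in a fixed compact interval $I\subset(-e_0,\infty)$. This covers the resonance $1/a=0$, as well as any fixed value of $R_*/a$ at large $\alpha$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $I$.

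For $\lambda$ in a compact subset of $(0,\infty)$, one has $\cD\gtrsim\Sigma^2+\eps$ and $|\cD-\Sigma^2|\lesssim\eps(\Sigma^2+1+p_1^2+p_3^2)$. Thus
\be
\left|\frac1\cD-\frac1{\Sigma^2}\right|\lesssim\frac{\eps}{\Sigma^2}+\frac{\eps\,(1+p_1^2+p_3^2)}{\Sigma^2(\Sigma^2+\eps)}.
\label{eq:diff}
\ee
The integral of $\eps/[\Sigma^2(\Sigma^2+\eps)]$ over $\mathbb{R}^3$ is $2\pi^2\sqrt\eps$. The inequalities of Hardy and Young then give
\be
\left\|\left[\cM(\lambda)-(\lambda-\delta+\mathcal{H})\right](1+T_0)^{-1}\right\|\lesssim\sqrt\eps,\qquad
\mathcal{H}=T_0-\zeta\left(\frac{X_1}{r_1}+\frac{X_2}{r_2}\right),
\label{eq:conv}
\ee
with $X_1=SX_2S$. The same estimate holds for $\mathsf{m}(\lambda)$, whose denominator is $\cD$ at $\pp_1=\mathbf{0}$.

We need three further facts on the three-body problem.

First, for $h\ge0$, consider $\mathsf{m}(\lambda+h)-\mathsf{m}(\lambda)-h$. It is the sum of the multiplication by $\sqrt\eps(\sqrt{\lambda+t+h}-\sqrt{\lambda+t})$ and of a symmetric kernel of constant sign. By Eq.~(\ref{eq:square}), the modulus of this kernel integrates over $\pp'$ to the same function. The sum is therefore a non-negative operator, and both on $L^2$ and on $L^\infty$
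\be
\|\mathsf{m}(\lambda+h)-\mathsf{m}(\lambda)-h\|\lesssim\sqrt\eps\,\min(h,\sqrt h).
\label{eq:mh}
\ee

Second, perturbation theory applies to the isolated level (\ref{eq:hydro}). This level does not split, since it carries an irreducible representation of the rotation group. For small $\eps$ there is thus a value $\lambda_t$ such that $\mathsf{m}(\lambda_t)\ge0$, with a null space spanned by $2l_t+1$ orthonormal functions $u_\nu$, and
\be
\lambda_t=\delta+e_0+O(\sqrt\eps),\qquad \|u_\nu-u_\nu^0\|_2\lesssim\sqrt\eps.
\label{eq:trimer}
\ee
The $u_\nu$ transform as the $u_\nu^0$ under rotations and parity. By the first fact, $\mathsf{m}(\lambda)>0$ for $\lambda>\lambda_t$, so that $\lambda_t$ corresponds to the ground trimer.

Third, $\|u_\nu\|_\infty\lesssim1$. Indeed the equation $\mathsf{m}(\lambda_t)u=0$ gives $|u(\pp)|\lesssim(1+p^2)^{-1}(|u|*p^{-2})(-\pp)$, and $p^{-2}\in L^{4/3}+L^2$. Young's inequality bounds $u$ first in $L^4$, and then in $L^\infty$.

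Our goal is now to calculate
\be
N(z)=n_-[\cM(\lambda_t+z)],
\ee
the number of tetramers bound by more than $z$ with respect to the ground trimer.

The outcome may be anticipated by a heuristic argument, which is not used in the proof. Place the third heavy atom at a large distance $R$ from the trimer. The light atom can jump onto it with an amplitude $\sqrt2/R$, leaving behind two free heavy atoms in the state $u^0$. To second order this creates a potential $-2\varrho/R^2$, where
\be
\varrho=\int d^3p\,\frac{|u_\nu^0(\pp)|^2}{e_0+2p^2}=
\left\{\begin{array}{ll}7/(12e_0)=56/3 & \mbox{for fermions,}\\ 5/(8e_0)=5 & \mbox{for bosons.}\end{array}\right.
\label{eq:rho}
\ee
The numbers $7/12$ and $5/8$ are the ratios of Euler beta functions $\mathrm{B}(\frac52,\frac92)/\mathrm{B}(\frac52,\frac72)$ and $\mathrm{B}(\frac32,\frac72)/\mathrm{B}(\frac32,\frac52)$. This attraction competes with the atom-trimer kinetic energy $-\frac32\nabla_R^2$, up to the distance $R\sim\eps^{-1/2}$ at which the exchange is screened.

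\section{Reduction to the motion of one atom}
\label{sec:red}

In this section $z>0$, $\cM=\cM(\lambda_t+z)$, and
\be
\sigma=\sqrt{z+\eps}
\ee
is small. No relation between $z$ and $\eps$ is assumed.

\subsection{Separating the atom-trimer channel}

We introduce the Jacobi momenta $\pp=\pp_1+\xi\pp_2$ and $\QQ=\pp_2$, with $\xi=(1-\eps)/(2-\eps)$. Then $T=t+(1+\xi)Q^2$. In the denominator of $K_1$, the terms linear in $\QQ$ cancel because $(1-\eps)(1-2\xi)=\eps\xi$, and the quadratic term is $\eps(1+\xi)Q^2$. This gives the exact decomposition
\be
\cM=\mathsf{m}(\lambda_t+h)-\zeta K_2,\qquad h=z+(1+\xi)Q^2.
\label{eq:jacobi}
\ee
To a function $f(\QQ)$ with $2l_t+1$ components we associate the atom-trimer states
\be
(Jf)(\pp_1,\pp_2)=\sum_\nu u_\nu(\pp_1+\xi\pp_2)f_\nu(\pp_2),\qquad V=\frac{1+\zeta S}{\sqrt2}J.
\ee
The index $\nu$ is omitted in what follows. The map $J$ is an isometry, and $V^\dagger V=1+\zeta \mathcal{O}$ with the overlap $\mathcal{O}=J^\dagger SJ$. We define the projectors $\cP_1=JJ^\dagger$ and $\cP_2=S\cP_1S$. On the physical subspace $SD=\zeta D$, one has $VV^\dagger=\cP_1+\cP_2$.

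We first show that adding these projectors opens a gap, up to finitely many states. We start with $\eps=z=0$ and write
\be
e_0+\mathcal{H}+\cP_1+\cP_2=G_0^{-1/2}(1-F_1-F_2)G_0^{-1/2},\qquad G_0=(T_0+e_0)^{-1},\qquad F_j=G_0^{1/2}(\zeta K_j-\cP_j)G_0^{1/2}.
\ee
By the hydrogen spectrum, $e_0+T_0-\zeta K_j+\cP_j$ is bounded below by a positive constant. By Hardy's inequality it is also bounded below by $T_0/2$ minus a constant. A convex combination of these two bounds gives $F_j\le1-c_0$ for some $0<c_0<1$.

The product $F_1F_2$ is compact. Indeed $L_j=(\zeta K_j-\cP_j)G_0^{1/2}$ is bounded, and it is the norm limit of $\varphi(\rr_j)L_j$ when the compactly supported cut-off $\varphi$ is removed. Moreover $F_1F_2=L_1^\dagger G_0L_2$. Finally $\varphi(\rr_1)G_0\varphi(\rr_2)$ is compact, as one sees by approximating the convolution kernel of $G_0$ in $L^1(\mathbb{R}^6)$ by a bounded function of compact support.

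The positive parts $F_j^+$ then also have a compact product, so that $(F_1^++F_2^+)^n-(F_1^+)^n-(F_2^+)^n$ is compact for every $n$. The essential spectrum of $F_1+F_2$ thus lies below $2^{1/n}(1-c_0)$, which is less than one for large $n$. Hence $e_0+\mathcal{H}+\cP_1+\cP_2$ has only finitely many eigenvalues, and no other spectrum, below some positive number. We can therefore fix an operator $\Pi$ of finite rank such that
\be
\cA_0=\left[e_0+\mathcal{H}+\cP_1+\cP_2\right]_{\eps=0}+\Pi
\ee
is bounded below by a positive constant. We take for $\Pi$ a large multiple of the projector on sufficiently many levels of the isotropic harmonic oscillator in $\mathbb{R}^6$. This is possible because these projectors converge strongly to the identity. The operator $\Pi$ then commutes with $S$, rotations and parity, and its range consists of Schwartz functions.

For small $\sigma$ we set $\cA=\cM+\cP_1+\cP_2+\Pi$. At fixed $\QQ$, the projector $\cP_1$ differs from its value at $\eps=0$ by $O(\sqrt\eps+\eps Q)$. With Eqs.~(\ref{eq:conv}) and (\ref{eq:trimer}), this gives $\|(\cA-\cA_0)\cA_0^{-1}\|\lesssim\sigma$. Thus $\cA$ is positive and
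\be
\|\cA^{-1}-\cA_0^{-1}\|\lesssim\sigma.
\label{eq:Ainv}
\ee
Since $\cM+\Pi=\cA-VV^\dagger$ on the physical subspace, the Birman-Schwinger principle gives
\be
N(z)=n_-[1-V^\dagger\cA^{-1}V]+O(1).
\ee

To evaluate this, we write $\cA V=V(1+h)+Y$. From Eq.~(\ref{eq:jacobi}),
\be
Y=\frac{1+\zeta S}{\sqrt2}\,(\Delta-\zeta K_2J)+\zeta V\mathcal{O}+\Pi V,\qquad \Delta=[\mathsf{m}(\lambda_t+h)-\mathsf{m}(\lambda_t)-h]J.
\label{eq:Y}
\ee
We use the identity $\cA^{-1}V=(V-\cA^{-1}Y)(1+h)^{-1}$ and its adjoint:
\be
V^\dagger\cA^{-1}V=(1+\zeta \mathcal{O})\frac1{1+h}-\frac1{1+h}V^\dagger Y\frac1{1+h}+\frac1{1+h}Y^\dagger\cA^{-1}Y\frac1{1+h}.
\ee
We then multiply $1-V^\dagger\cA^{-1}V$ on both sides by the bounded invertible operator $w=(1+1/h)^{1/2}$, which does not change $n_-$. With $g=[h(1+h)]^{-1/2}$ and $Z=Yg$, the result is
\be
N(z)=n_-[1-\cB]+O(1),\qquad \cB=\zeta\,w\mathcal{O}g-gV^\dagger Yg+Z^\dagger\cA^{-1}Z.
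\label{eq:BS}
\ee
We note that $0\le w-1\le g\lesssim1/[Q(1+Q)]$. In particular the function $g$ is bounded in $L^2(\mathbb{R}^3)$.

\subsection{Negligible contributions}

For $0<\kappa\le1$, let $\Theta_\kappa$ be the indicator function of the momentum window $\sigma/\kappa<Q<\kappa$. We call a family of operators $X$, acting on functions of $\QQ$, \emph{negligible} if it is uniformly bounded and has the two following properties:
\begin{itemize}
\item[(i)] For every $\tau>0$, and all small enough $\sigma$, $X$ is within a distance $\tau$ in norm of an operator whose rank has a bound independent of $\eps$, $z$ and $\delta$.
\item[(ii)] For some $\theta>0$, $\|X\Theta_\kappa\|\lesssim\kappa^\theta$ for all $\kappa$.
\end{itemize}
We write $X\approx X'$ if $X-X'$ is negligible. Section \ref{sec:rot} shows that such terms change the count by $O(1)$. Negligible families are stable under addition, and under multiplication on the left by uniformly bounded operators. There are two simple sufficient conditions:
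\begin{itemize}
\item[(a)] $\|X\|\lesssim\sigma$. Property (ii) holds because $\Theta_\kappa=0$ unless $\sigma<\kappa^2$.
\item[(b)] The kernel obeys $\|X(\cdot,\QQ)\|_2\lesssim g(Q)$. The Hilbert-Schmidt norm of $X$ is then bounded, and that of $X\Theta_\kappa$ is $O(\kappa^{1/2})$.
\end{itemize}

The overlap has the kernel $\mathcal{O}(\QQ',\QQ)=u^*(\QQ+\xi\QQ')\,u(\QQ'+\xi\QQ)$, and $u$ is bounded in $L^2$ and in $L^\infty$. Hence (b) applies to $\mathcal{O}g$, $g\mathcal{O}g$ and $(w-1)\mathcal{O}g$. It also applies to $\Pi Vg$, because $V^\dagger$ maps a Schwartz function to a bounded function. The first term of $\cB$ is thus negligible. The second one is given by
\be
gV^\dagger Yg=gJ^\dagger(1+\zeta S)(\Delta-\zeta K_2J)g+\zeta g\mathcal{O}g+(\mathcal{O}g)^\dagger \mathcal{O}g+gV^\dagger\Pi Vg.
\ee
Its last three pieces are negligible by what precedes. From the $L^2$ version of Eq.~(\ref{eq:mh}), $\Delta g$ and $gJ^\dagger\Delta g$ have norms $O(\sqrt\eps)$. From the $L^\infty$ version, the kernel of $gJ^\dagger S\Delta g$ is $\lesssim\sqrt\eps\,g(Q')|u(\QQ+\xi\QQ')|$, so its norm is also $O(\sqrt\eps)$. Finally, the kernels of $J^\dagger K_2J$ and $J^\dagger SK_2J$ are both bounded by a constant times
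\be
\|u\|_\infty\int d^3p\,\frac{|u(\pp+\xi\QQ')|}{|\pp+\QQ+\QQ'|^2}\lesssim\|u\|_\infty(\|u\|_\infty+\|u\|_2),
\ee
so that (b) applies once they are placed between two factors $g$. We have shown that
\be
\cB\approx Z^\dagger\cA^{-1}Z,\qquad Z\approx-\zeta\,\frac{1+\zeta S}{\sqrt2}\,K_2Jg.
\label{eq:step1}
\ee

\subsection{The exchange term}

For the final state of $K_2Jg$ we use the variables $\PP=\pp_1+\pp_2$ and $\kk=(\pp_1-\pp_2)/2$, so that $T_0=2k^2+\frac32P^2$ and $\Sigma=|\PP+\QQ|$. The kernel is
\be
(K_2Jg)(\PP,\kk;\QQ)=\frac{u(\kk+\PP/2+\xi\QQ)\,g(Q)}{2\pi^2\,\cD}.
\label{eq:kernel}
\ee
We claim that
\be
K_2Jg\approx\sqrt{2/3}\;U\cC,\qquad (Uf)(\PP,\kk)=u^0(\kk)f(\PP),\qquad \cC(\PP,\QQ)=\frac{\Theta_1(Q)}{2\pi^2\,\Sigma^2Q}.
\label{eq:claim}
\ee

Let us say that a function $L(\PP,\QQ)$ dominates a kernel if the norm of that kernel in $L^2(d^3k)$ is $\lesssim L(\PP,\QQ)$. The operator norm, and the Schatten norms of index $2$ and $4$, are then bounded by a constant times those of $L$. For the Schatten norms, one writes the traces of $X^\dagger X$ and of its square as integrals. Both sides of Eq.~(\ref{eq:claim}) are dominated by
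\be
L_H=\frac{1}{\Sigma^2Q},
\ee
which defines a bounded operator by Hardy's inequality.

We go from Eq.~(\ref{eq:kernel}) to Eq.~(\ref{eq:claim}) in six successive steps. The error made at each step is dominated as follows:
\be
\begin{array}{lll}
1. & u\to u^0 & \sigma L_H\\[3pt]
2. & \mbox{removal of }Q>1 & 1_{Q>1}/(\Sigma^2Q^2)\\[3pt]
3. & \mbox{removal of }Q<\sigma & 1_{Q<\sigma}\left\{1/(\Sigma^2\sigma)+1/[(\Sigma^2+\sigma^2)Q]\right\}\\[3pt]
4. & g\to\sqrt{2/3}/Q & 1_{Q<1}\,Q/\Sigma^2+1_{Q>\sigma}\,\sigma^2/(\Sigma^2Q^3)\\[3pt]
5. & \cD\to\Sigma^2 & \sigma L_H+1_{Q>\sigma}\,\sigma^2/[\Sigma^2(\Sigma^2+\sigma^2)Q]\\[3pt]
6. & u^0(\kk+\PP/2+\xi\QQ)\to u^0(\kk)\qquad & \sigma L_H+1_{Q<1}\min(1,\Sigma)/(\Sigma^2Q).
\end{array}
\label{eq:table}
\ee
Step 1 uses Eq.~(\ref{eq:trimer}), and step 2 uses $g\le Q^{-2}$. In step 3, one uses $g\lesssim1/\sigma$ if $z\ge\eps$, and $\cD\gtrsim\Sigma^2+\sigma^2$ otherwise. Step 4 follows from $\xi=1/2+O(\eps)$ and $z,\eps\le\sigma^2$. Step 5 uses Eq.~(\ref{eq:diff}), together with $Q<1$ and $(1+p^2)u^0\in L^2$. Step 6 uses $\nabla u^0\in L^2$ and $|\PP/2+\xi\QQ|\le\Sigma/2+\eps Q$.

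The terms $\sigma L_H$ are negligible by (a). For the other ones we use the Kato-Seiler-Simon inequality (\cite{Simon}, Theorem 4.1): if $\mathbf{R}$ is conjugate to $\QQ$ and $2\le s<\infty$, the Schatten norm of index $s$ of $\phi(\mathbf{R})\psi(\QQ)$ is at most a constant times $\|\phi\|_s\|\psi\|_s$. The remaining terms that contain $\sigma$ are homogeneous of degree $-3$ in $(\PP,\QQ,\sigma)$. A unitary dilation brings them to $\sigma=1$, and it maps the window of $\Theta_\kappa$ into the region $Q>1/\kappa$. Each term is then a function of $\Sigma$ times a function $\psi(Q)$, and four cases occur:
\begin{itemize}
\item $\Sigma^{-2}$ is the Fourier transform of $\phi\propto1/R\in L^2+L^4$. It always comes with $\psi\in L^2\cap L^4$.
\item $(\Sigma^2+1)^{-1}$ is in $L^2$. It comes with $\psi=1_{Q<1}/Q\in L^2$.
\item $\Sigma^{-2}(\Sigma^2+1)^{-1}$ corresponds to $\phi\propto(1-e^{-R})/R\in L^4$. It comes with $\psi=1_{Q>1}/Q\in L^4$.
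\item $\min(1,\Sigma)/\Sigma^2$ is in $L^2$. It comes with $\psi=1_{Q<1}/Q\in L^2$.
\end{itemize}
The Schatten norms of index $4$ are thus uniformly bounded, which implies (i). On the window of $\Theta_\kappa$, the errors of steps 2 and 3 vanish, and the relevant norms of the other functions $\psi$ are $O(\kappa^{1/4})$. This gives (ii), and Eq.~(\ref{eq:claim}) is proved.

Since $u^0$ has the parity $\zeta$, one has $SU=\zeta U$. Eq.~(\ref{eq:step1}) then becomes
\be
Z=-\frac{2\zeta}{\sqrt3}\,U\cC+\mathcal{N},\qquad \mathcal{N}\mbox{ negligible}.
\label{eq:Z}
\ee

\subsection{The effective operator}

It remains to let $\cA^{-1}$ act on $U\cC$. By Eq.~(\ref{eq:Ainv}) it may be replaced by
\be
\cA_0^{-1}=G_0-\cA_0^{-1}\mathcal{V}G_0,\qquad \mathcal{V}=[-\zeta K_1-\zeta K_2+\cP_1+\cP_2]_{\eps=0}+\Pi.
\ee
Each term of $\mathcal{V}$ is a bounded operator times $1/r_1$ or $1/r_2$. For the projectors this follows from $ru^0\in L^2$. The momentum $\PP$ generates the translations at fixed $\rr_1-\rr_2$, so Hardy's inequality gives $\|\Phi/r_j\|\le2\|P\Phi\|$ for any state $\Phi$. Hence $\|\mathcal{V}\Phi\|\lesssim\|P\Phi\|$, and
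\be
\|(\cA_0^{-1}U-U')f\|\lesssim\|\min(1,P)f\|,\qquad (U'f)(\PP,\kk)=\frac{u^0(\kk)}{e_0+2k^2}f(\PP).
\ee
The operator $\min(1,P)\,\cC$ is dominated by $1_{Q<1}[\min(1,\Sigma)/(\Sigma^2Q)+1/\Sigma^2]$. It is negligible by the estimates of the previous subsection. Therefore $\cA^{-1}U\cC\approx U'\cC$. By rotational invariance, $U^\dagger U'$ is the number $\varrho$ of Eq.~(\ref{eq:rho}). Eqs.~(\ref{eq:step1}) and (\ref{eq:Z}) now give
\be
\cB\approx-\frac{2\zeta}{\sqrt3}Z^\dagger U'\cC=\frac{4\varrho}{3}\,\cC^\dagger\cC-\frac{2\zeta}{\sqrt3}\,\mathcal{N}^\dagger U'\cC.
\ee

The last term inherits property (i) from $\mathcal{N}$. Property (ii) needs an argument, because $\mathcal{N}$ stands on the left. For $\rho'\ge2\rho$, the Hilbert-Schmidt norm of $L_H$ restricted to $\{P>\rho',Q<\rho\}$ or to $\{P<\rho,Q>\rho'\}$ is $\lesssim(\rho/\rho')^{1/2}$. Consequently
\be
\|(1-\Theta_{\sqrt\kappa})L_H\Theta_\kappa\|+\|\Theta_\kappa L_H(1-\Theta_{\sqrt\kappa})\|\lesssim\kappa^{1/4}.
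\label{eq:off}
\ee
Since $L_H$ dominates $\cC$, it suffices to bound $\|\Theta_\kappa(P)U'^\dagger\mathcal{N}\|$ by a positive power of $\kappa$. According to Eq.~(\ref{eq:Y}), $\mathcal{N}$ has contributions of three types.
\begin{itemize}
\item The contribution of $\Delta g$ has a norm $O(\sigma)$, which is enough, as in (a).
\item The contributions $V\mathcal{O}g$ and $\Pi Vg$ involve $J^\dagger U'$ and $\Pi U'$. At fixed $\PP$, the kernels of these two operators have bounded $L^2$ norms; the first one is $u^*(\PP-\QQ'+\xi\QQ')u^0(\kk)/(e_0+2k^2)$ with $\kk=\PP/2-\QQ'$. Their restrictions to $P<\kappa$ thus have norms $O(\kappa^{3/2})$.
\item The last contribution comes from the difference $\mathcal{N}_1$ of the two sides of Eq.~(\ref{eq:claim}). It is negligible and dominated by $L_H$. Eq.~(\ref{eq:off}) gives $\|\Theta_\kappa(P)\mathcal{N}_1\|\lesssim\|\mathcal{N}_1\Theta_{\sqrt\kappa}\|+\kappa^{1/4}$, which is the required bound.
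\end{itemize}
The four-body problem is thereby reduced to a scale invariant one-body operator, restricted to $\sigma<Q<1$:
\be
\boxed{\ \cB\approx c\,\cC^\dagger\cC,\qquad
(\cC^\dagger\cC)(\QQ',\QQ)=\frac{\Theta_1(Q')\,\Theta_1(Q)}{4\pi\,Q'\,|\QQ'-\QQ|\,Q},\qquad
c=\frac{4\varrho}{3}=\left\{\begin{array}{ll}224/9&\mbox{(fermions)}\\ 20/3&\mbox{(bosons)}\end{array}\right.}
\label{eq:eff}
\ee
Here $1/(4\pi|\QQ'-\QQ|)$ is the momentum space kernel of $1/R^2$.

\section{Rotational invariance and the tetramer spectrum}
\label{sec:rot}

\subsection{Counting in each partial wave}

We set $x=\ln Q$ and $L=\ln(1/\sigma)$. Let $d(x)$ be the distance from $x$ to the complement of the interval $(-L,0)$, so that $\Theta_\kappa$ is the indicator function of $d>\ln(1/\kappa)$. Let $I_n$ be the indicator function of $n\le d<n+1$, for $n\ge0$.

The operator $X=\cB-c\,\cC^\dagger\cC$ is self-adjoint. Property (ii) thus gives $\|I_nXI_{n'}\|\lesssim e^{-\theta\max(n,n')}$. With the weight $\omega=e^{-\theta d/4}$, the series
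\be
\omega^{-1}X\omega^{-1}=\sum_{n,n'}\omega^{-1}I_nXI_{n'}\omega^{-1}
\ee
converges in norm, uniformly in the parameters. Each term has property (i), hence so has the sum. For any fixed $0<\tau<1$ we then have $|\langle f|X|f\rangle|\le\tau\langle f|\omega^2|f\rangle$ on a subspace of bounded codimension. By Eq.~(\ref{eq:BS}) and the min-max principle,
\be
n_-[1+\tau\omega^2-c\,\cC^\dagger\cC]-O(1)\le N(z)\le n_-[1-\tau\omega^2-c\,\cC^\dagger\cC]+O(1).
\label{eq:sandwich}
\ee

Only the interval $-L<x<0$ contributes to these two bounds. We expand $f$ in partial waves $\ell$ and use $Q^{3/2}f$ as the unknown function of $x$. The multipole expansion of $1/|\QQ'-\QQ|$ turns $\cC^\dagger\cC$ into the kernel
\be
\frac{1}{2\ell+1}\,e^{-(\ell+1/2)|x-x'|}.
\ee
This is the inverse of $-d^2/dx^2+(\ell+1/2)^2$ on $(-L,0)$, with the boundary conditions $y'=(\ell+1/2)y$ at $-L$ and $y'=-(\ell+1/2)y$ at $0$. By the Birman-Schwinger principle, each partial wave contributes to Eq.~(\ref{eq:sandwich}) the number of negative eigenvalues of
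\be
-\frac{d^2}{dx^2}+\left(\ell+\frac12\right)^2-\frac{c}{1\pm\tau\omega^2(x)}.
\label{eq:ode}
\ee
Neither value of $c$ is the square of a half-integer. We may then fix $\tau$ so small that the operator (\ref{eq:ode}) is positive whenever $(\ell+1/2)^2>c$. The remaining waves are $\ell\le4$ for fermions and $\ell\le2$ for bosons. For these we define
\be
s_\ell=\sqrt{c-(\ell+1/2)^2}.
\ee
The potential in Eq.~(\ref{eq:ode}) is then $-s_\ell^2+v(x)$, where $\int|v|\,dx$ is bounded independently of $L$. The phase of a zero energy solution $y$, defined by $\tan\vartheta=s_\ell y/y'$, obeys $\vartheta'=s_\ell-(v/s_\ell)\sin^2\vartheta$. The solution thus has $s_\ell L/\pi+O(1)$ nodes. By Sturm's theorem this is also the number of negative eigenvalues, since changing the boundary conditions to Dirichlet ones modifies that number by at most two. The two bounds in Eq.~(\ref{eq:sandwich}) agree up to $O(1)$.

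\subsection{Inclusion of the trimer angular momentum and of parity}

All the operators used above commute with rotations and parity. The argument therefore applies in each sector of total angular momentum $l$ and parity $\eta$. The wave $\ell$ of the outer atom, coupled to the trimer, occurs once in this sector if
\be
|\ell-l_t|\le l\le\ell+l_t\qquad\mbox{and}\qquad \eta=(-1)^{\ell+l_t},
\label{eq:rule}
\ee
and does not occur otherwise. Let $\mathcal{S}_{l\eta}$ be the sum of the $s_\ell$ over the waves that obey Eq.~(\ref{eq:rule}) and $(\ell+1/2)^2<c$. Let $n_{l\eta}(z)$ be the number of multiplets of bound solutions of Eq.~(\ref{eq:zr}) in this sector, with $\lambda>\lambda_t+z$.

Our bounds are uniform in $z$. For $\eps>0$ we may thus let $z\to0$. By monotonicity we may also let $z$ increase up to $1$. With $L=\frac12\ln[1/(z+\eps)]$, we reach the central result of this paper. \emph{There are constants $\eps_0>0$ and $N_0$, depending only on the interval $I$, such that for $\delta\in I$, $0\le\eps\le\eps_0$, $0\le z\le1$ and $z+\eps>0$,}
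\be
\boxed{\ \left|n_{l\eta}(z)-\frac{\mathcal{S}_{l\eta}}{2\pi}\ln\frac{1}{z+\eps}\right|\le N_0,\qquad
\left|N(z)-\frac{2l_t+1}{2\pi}\sum_\ell(2\ell+1)s_\ell\,\ln\frac{1}{z+\eps}\right|\le N_0.\ }
\label{eq:main}
\ee

For fermions, $(s_0,\ldots,s_4)=\frac16(\sqrt{887},\sqrt{815},\sqrt{671},\sqrt{455},\sqrt{167})$, and $\mathcal{S}_{l\eta}$ is non-zero in exactly ten sectors:
\be
\begin{array}{c|cccccccccc}
l^\eta & 0^+ & 1^+ & 1^- & 2^+ & 2^- & 3^+ & 3^- & 4^+ & 4^- & 5^-\\ \hline
\mathcal{S}_{l\eta} & \ s_1\ & \ s_1\ & \ s_0+s_2\ & \ s_1+s_3\ & \ s_2\ & \ s_3\ & \ s_2+s_4\ & \ s_3\ & \ s_4\ & \ s_4
\end{array}
\ee
For bosons, the sectors are $0^+$, $1^-$ and $2^+$, with $\mathcal{S}_{l\eta}=\sqrt{77/12}$, $\sqrt{53/12}$ and $\sqrt{5/12}$ respectively.

At $z=0$, Eq.~(\ref{eq:main}) gives the total number of tetramers below the ground trimer:
\begin{align}
N_{\rm fermions}&=\frac{\sqrt{887}+3\sqrt{815}+5\sqrt{671}+7\sqrt{455}+9\sqrt{167}}{4\pi}\,\ln\alpha+O(1),\\
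N_{\rm bosons}&=\frac{\sqrt{77}+3\sqrt{53}+5\sqrt5}{4\pi\sqrt3}\,\ln\alpha+O(1).
\end{align}
The two coefficients are $\simeq40.63$ and $\simeq1.92$. They do not depend on $\delta$.

Eq.~(\ref{eq:main}) also locates the individual levels. In a sector with $\mathcal{S}_{l\eta}>0$, let $E_1\le E_2\le\ldots$ be the energies of the tetramer multiplets, and let $E_t$ be the ground trimer energy. Applying Eq.~(\ref{eq:main}) on either side of each level gives
\be
\boxed{\ E_t-E_j=\frac{\hbar^2(1+\alpha)}{2\mu R_*^2}\,z_j,\qquad
z_j+\frac{1}{1+\alpha}=\exp\left[-\frac{2\pi j}{\mathcal{S}_{l\eta}}+O(1)\right],\ }
\label{eq:geom}
\ee
uniformly in $j$ and in $\alpha$. The binding energies thus decrease geometrically, up to bounded factors, from the scale $\alpha\hbar^2/(\mu R_*^2)$ to the scale $\hbar^2/(\mu R_*^2)$.

At $\eps=0$, Eq.~(\ref{eq:main}) shows that the parameter-free operator $\mathcal{H}$ of Eq.~(\ref{eq:conv}) has infinitely many eigenvalues $-e_0-z_j^{(0)}$ below its hydrogen-like threshold. By Eq.~(\ref{eq:conv}) and the min-max principle, $z_j=z_j^{(0)}+O(\alpha^{-1/2})$. For each finite large $\alpha$ the series terminates, so there is no conflict with \cite{Amado}.

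\section{Conclusion}
\label{sec:conc}

The four-body integral equations of \cite{MCP} remain closed when the closed-channel molecules interact directly with the atoms, whether or not this interaction is separable. For the $3+1$ problem on a narrow resonance, we have also determined the asymptotic bound spectrum at large mass ratio. The exchange of the light atom creates an inverse square attraction between the ground trimer and the third heavy atom, whose strength is a rational number. It binds a number of tetramers that grows as $\ln\alpha$, with exactly known exponents and symmetries.

The spectral result concerns the zero-range equation (\ref{eq:zr}). One expects it to describe a real resonance only if $b$ is small compared to the trimer size, which scales as $R_*/\alpha$. We have not estimated $\eps_0$ and $N_0$, so Eq.~(\ref{eq:main}) does not give the number of tetramers for a specific atomic mixture. That number, and the prefactors in Eq.~(\ref{eq:geom}), could be obtained from a numerical solution of Eq.~(\ref{eq:zr}).

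\end{document}
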